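\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Err}{Err}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Quasi-isometries Between Tubular Groups of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to quasi-isometry all fundamental groups of finite graphs of finitely generated virtually abelian groups with virtually cyclic edge groups. Deciding whether two such groups are quasi-isometric is NP-complete. For any fixed bound $r\geq 2$ on the ranks of the vertex groups, and in particular for tubular groups, the problem is polynomial time equivalent to solving mean payoff games. Recent algorithms for those games therefore decide it in polynomial time. If edge groups of rank four are allowed, the problem is undecidable.
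\end{abstract}

\section{Introduction}
When a splitting of a group is preserved by quasi-isometries, a quasi-isometry breaks up into a family of maps between vertex spaces. These maps have to agree along edge spaces, and their constants have to be uniform. The first requirement is local. The second is not, because distortion can build up along paths in the Bass-Serre tree.

Cashen \cite{Cas10} analyzed these requirements for tubular groups. In his setting the edge groups are two-ended, the vertex groups are virtually $\Z$ or $\Z^2$, and at each vertex of rank two the incident edge spaces run in at least two directions (the crossing graph condition). He proved that quasi-isometry of such groups is decidable. His algorithm searches through an exponentially long list of sets of strategies.

We remove both the restriction on rank and the crossing graph condition, and we determine the complexity of the decision problem. Call a group \emph{generalized tubular} if it is the fundamental group of a finite connected graph of groups whose vertex groups are finitely generated and virtually abelian, and whose edge groups are finite or two-ended. Algorithms take the graph of groups as input, with integers written in binary; see Section~\ref{S:input}.

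\begin{maintheorem}\hfill
\begin{enumerate}
\item It is decidable whether two generalized tubular groups are quasi-isometric. The problem is NP-complete.
\item For inputs of length $n$ whose vertex groups have rank at most $r\geq 2$, the problem can be solved in time $n^{O(r)}$ with an oracle for mean payoff games. Conversely, deciding the winner of a mean payoff game reduces in polynomial time to the case in which all vertex groups are $\Z^2$ and all edge groups are $\Z$.
\item Quasi-isometry is undecidable for graphs of groups in which all vertex and edge groups are $\Z^4$.
\end{enumerate}
\end{maintheorem}

Polynomial time algorithms for mean payoff games have recently been given by OpenAI \cite{Ope26} and Comin \cite{Com26}. Combining them with part (2) gives:

\begin{maincorollary}
For each fixed bound on the rank, quasi-isometry of generalized tubular groups is decidable in polynomial time. In particular this holds for tubular groups.
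\end{maincorollary}

The works \cite{Ope26,Com26} are preprints, and only the Corollary depends on them. Without them, part (2) and \cite{ZwiPat96} place the bounded rank problem in $\mathrm{NP}\cap\mathrm{coNP}$. We do not know whether quasi-isometry is decidable when edge groups of rank two or three are allowed.

The classification itself is Theorem~\ref{T:criterion}, together with the reductions of Section~\ref{S:reduction}. It says that two groups are quasi-isometric exactly when a finite system of inequalities has a solution. The edge directions in a vertex space fall into \emph{blocks}. A quasi-isometry must scale the directions in one block in fixed proportions, but can scale different blocks independently. The inequalities say that the resulting errors can be kept bounded above, and can be kept bounded below. Each of these two tasks is a mean payoff game.

\subsection{Previous Work}
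The closest work is \cite{Cas10}. From it we take P--sets, matches, height error, and the idea of controlling the error by switching between two strategies. Our consistent triples are a version of Cashen's consistent sets of strategies in which the upper and lower bounds have been separated. Games in which one player tries to keep accumulated weights bounded also appear in computer science; see \cite{JurLazSch15}.

Graphs of $\Z$'s were classified by Farb and Mosher \cite{FarMos98} and Whyte \cite{Why01}, and splittings over finite groups were treated by Papasoglu and Whyte \cite{PapWhy02}. We use these results, together with the invariance of splittings proved by Mosher, Sageev, and Whyte \cite{MSW}. Building quasi-isometries by moving attaching loci a bounded distance is a technique of \cite{PapWhy02,Cas10,Mar}.

Other classifications overlap with ours only in special cases. The complete invariants of Cashen and Martin \cite{CasMar17} require two-ended cylinder stabilizers, which fails as soon as an infinite edge group lies in a copy of $\Z^2$. Margolis \cite{Mar}, extending work of Behrstock and Neumann \cite{BehNeu08}, gives an algorithm for a class of right-angled Artin groups that includes those with abelian rigid JSJ factors. The edge directions in such a factor are linearly independent, so every block is a single line. Tao \cite{Tao26} classifies the tubular groups with one vertex and one edge, including those that fail the crossing graph condition.

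Part (3) combines Levitt's use of Mihailova subgroups for the isomorphism problem \cite{Lev08} with Whyte's holonomy invariant \cite{Why10}.

\section{Preliminaries}
Logarithms are to base 2. A bound is \emph{uniform} if it does not depend on the vertex or edge of the Bass-Serre tree under consideration.

\subsection{Graphs of Groups}\label{S:input}
We write $\Gamma$ for a graph of groups, $G$ for its fundamental group and $T$ for its Bass-Serre tree. Objects belonging to a second graph of groups carry primes.

Each local group is given as an extension of a finite group by a normal lattice $\Lambda\cong\Z^k$, where $k$ is its \emph{rank}. The input lists the multiplication table of the finite group, its action on $\Lambda$, and a cocycle. An edge injection is given by its values on a basis of the lattice and on coset representatives. For free abelian vertex groups this amounts to one integer vector at each end of each infinite cyclic edge.

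The graph is \emph{reduced} if no edge with distinct endpoints has a surjective edge injection. Collapsing such edges one at a time reduces $\Gamma$ in polynomial time. If $\Gamma$ is reduced then $T$ has no leaves.

\subsection{Mean Payoff Games}\label{S:games}
A \emph{mean payoff game} is a finite directed graph without sinks, with real weights on the edges, in which each vertex belongs to Min or to Max. The owner of the current vertex chooses the next edge. Min \emph{wins} from a vertex if he can force the upper limit of the average weight to be at most $0$.

A \emph{potential} on a set $\Omega$ of vertices is a function $\psi\colon\Omega\to\R$ such that
\[y\in\Omega\quad\text{and}\quad \psi(x)\geq \mathrm{weight}(x\to y)+\psi(y)\]
for some edge $x\to y$ out of each Min vertex of $\Omega$, and for every edge out of each Max vertex of $\Omega$. Min wins from every vertex of such a set. Conversely, by positional determinacy \cite{EhrMyc79}, Min can choose one edge at each of his winning vertices so that play stays in his winning set and no positive cycle can be traversed there. The largest weight of a permitted path starting at $x$, possibly the empty path, is then a potential. So Min's winning set is the largest set that carries a potential, and it depends only on which simple cycles have positive weight.

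Our oracle returns the winning set of a game with binary integer weights. The result used for the Corollary is that this set can be computed in deterministic polynomial time \cite{Ope26}, \cite[Theorem~1]{Com26}.

\begin{lemma}\label{L:round}
A game whose weights are logarithms of given positive rationals can be converted in polynomial time to a game with integer weights and the same winning set.
\end{lemma}
\begin{proof}
Suppose there are $k$ vertices, and let $q$ be the product of the denominators. A positive simple cycle has weight at least $\log(1+1/q)\geq 1/q$. Replace each weight $w$ by an integer in $[3kqw-2,\,3kqw]$, which requires polynomially many bits of $w$. The same simple cycles are positive.
\end{proof}

\section{Generalized Tubular Groups}
Except in Proposition~\ref{P:reduction}, all edge groups in this section are two-ended.

\subsection{Geometric Models}
Make the following choices $G$-equivariantly. For a vertex $v$ of $T$, let $G_v$ act properly and cocompactly by isometries on a Euclidean affine space $E_v$ with translation space $V_v=\Lambda_v\otimes\R$, where $\Lambda_v$ acts by translations. If $e$ is incident to $v$, then $G_e\cap\Lambda_v$ spans a line $\ell\subset V_v$. The group $G_e$ acts on $E_v/\ell$ through a finite group, so it preserves an affine line parallel to $\ell$. Choose one, and call it the \emph{attaching line} of $e$ in $E_v$. The actions of $G_e$ on its two attaching lines are conjugate by an affine bijection, the \emph{gluing map}.

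Let $X$ be the union of the spaces $E_v$ together with a unit interval, called a \emph{rung}, joining each pair of points that correspond under a gluing map. Give $X$ the path metric. The action of $G$ is metrically proper and cobounded, so $X$ is quasi-isometric to $G$. The vertex spaces are \emph{uniformly properly embedded}: points of $E_v$ at bounded distance in $X$ are at uniformly bounded distance in $E_v$.

\subsection{P--sets and Height}\label{S:psets}
The edges of $T$ whose stabilizers lie in one commensurability class form a subtree. Following \cite{Cas10} we call it a \emph{P--set}; it is a cylinder in the sense of \cite{GuiLev11}. The stabilizer of a P--set $c$ acts on $c$ with finite quotient. We write $[c]$ for the $G$-orbit of $c$.

The attaching lines in $E_v$ have finitely many directions, the \emph{lines of $v$}. There is one line $\ell_{v,c}\subset V_v$ for each P--set $c$ containing $v$. Let $u_{v,c}$ be a primitive vector of $\Lambda_v$ on this line.

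For each $c$ choose nonzero vectors $t_{v,c}\in\ell_{v,c}$, $v\in c$, that correspond under the linear parts of the gluing maps. Translating all the vertex spaces of $c$ by a common multiple of these vectors preserves the rungs over $c$. So for $v,w\in c$ and fixed $x\in E_v$, $y\in E_w$,
\begin{equation}\label{E:flow}
\sup_{a\in\R}\, d(x+at_{v,c},\,y+at_{w,c})<\infty .
\end{equation}
Define the \emph{height} $h_c$ by
\[u_{v,c}=\pm 2^{h_c(v)}t_{v,c}.\]
If $u_{v,c}^{\,a}=u_{w,c}^{\,b}\neq 1$ in $G$, then $h_c(w)-h_c(v)=\log|a/b|$. Each $g\in\Stab(c)$ shifts $h_c$ by a constant $\delta(g)$, and $\delta$ is a homomorphism. Call $c$ \emph{bounded} if $\delta=0$, and \emph{unbounded} otherwise. On bounded P--sets we normalize so that heights are $G$-invariant logarithms of rationals. Note that for $v\in c$ the lattice $\Lambda_v$ preserves both $c$ and $h_c$.

These data can be computed in polynomial time. Split each vertex $v$ of $\Gamma$ into one vertex for each $G_v$-orbit of lines. The components of the resulting graph are the quotients $\Stab(c)\backslash c$. The height change across an edge is found by raising a generator of its lattice to a power that lies in both vertex lattices. A P--set is bounded exactly when the height changes sum to zero around every cycle of its component.

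\subsection{Rigidity Results and Reductions}\label{S:reduction}
Call a vertex \emph{thin} if it has rank two and exactly one line. Call it a \emph{flat} if it has rank at least two and is not thin.

\begin{lemma}\label{L:thin}
Suppose $T$ has an edge and no leaves. Then $G$ has a reduced decomposition without thin vertices that has the same stabilizers of flats and the same commensurability classes of edge stabilizers. The lines of flats, the height differences between flats, and the boundedness of P--sets are unchanged.
\end{lemma}
\begin{proof}
If $v$ is thin with line $\ell$, then $G_v$ acts on $E_v/\ell\cong\R$ cocompactly, with discrete orbits and two-ended point stabilizers. Subdivide this line at the reflection points and at the images of the attaching lines. Replace $v$ by the subdivided line, equivariantly. The new vertices have rank one, the new edge groups are commensurable with old ones, and there are still no leaves.

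Now reduce. Each collapse absorbs a vertex of rank one. That vertex is not a leaf, so it has another edge in the same commensurability class, and this edge survives. No class is lost and no leaf is created. The last assertion holds because the data in question are determined by the subgroups in the first assertion.
\end{proof}

Call $\Gamma$ \emph{principal} if it is reduced and has an edge and a flat. In proofs we assume, by Lemma~\ref{L:thin}, that a principal graph has no thin vertices. Algorithms can read the same data from the original graph. Every P--set of a principal graph contains a flat, since otherwise it would be all of $T$.

\begin{theorem}[{\cite[Theorem 1.6]{MSW}}]\label{T:MSW}
Suppose each of $\Gamma$, $\Gamma'$ is either a principal graph without thin vertices, or a finite reduced graph of $\Z^k$'s, $k\geq1$, whose Bass-Serre tree has infinitely many ends. A quasi-isometry $G\to G'$ takes every vertex or edge space to within uniform Hausdorff distance of a vertex or edge space.
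\end{theorem}
This is a special case of the cited theorem. The local groups are coarse Poincar\'e duality groups. In a principal graph the depth zero rafts are the flats, and the crossing graph is connected in rank two and empty in higher rank. In a graph of $\Z^k$'s the only depth zero raft is $T$, which is not a line.

\begin{proposition}\label{P:reduction}
Quasi-isometry of generalized tubular groups reduces in polynomial time to polynomially many instances in which both graphs are principal, with no increase in rank. If the principal case is in NP then so is the general case.
\end{proposition}
\begin{proof}
First let $\Gamma$ be reduced with two-ended edge groups. If it has no edge, $G$ is virtually $\Z^k$. Suppose it has an edge. Call $\Gamma$ exceptional if it is a single loop with indices $(1,k)$ or a single segment with indices $(2,2)$. Otherwise $T$ is a minimal tree that is not a line and has no fixed end, so $G$ contains a nonabelian free group.

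Suppose there is no flat. After Lemma~\ref{L:thin} all local groups are two-ended. Scale each $E_v$ so that an element $z$ of infinite order translates by $[G_v:\langle z\rangle]$. The gluing map across an edge then scales by the ratio of its two indices. So $X$ is isometric to the model of the graph of $\Z$'s with the same indices. In the exceptional cases $G$ is therefore quasi-isometric to $\Z^2$ or to $\BS(1,k)$ with $k\geq2$. In the other cases, by \cite[Theorem~0.1]{Why01} and its proof, $G$ is quasi-isometric to $F_2\times\Z$ if its unique P--set is bounded, and to $\BS(2,3)$ if not. The only coincidences among these quasi-isometry types and those of the groups $\Z^k$ are between $\BS(1,k)$ and $\BS(1,l)$ when $k$ and $l$ have a common power \cite{FarMos98,Why01}. All of this can be tested in polynomial time.

Suppose $\Gamma$ is principal. Then $G$ is not amenable, and by Theorem~\ref{T:MSW} it is not quasi-isometric to $F_2\times\Z$ or $\BS(2,3)$. It is also one-ended. Indeed, in an action on a tree with finite edge stabilizers, the group of each flat fixes a vertex. Every other local group is commensurable with a subgroup of one of these, so it too fixes a vertex. These fixed vertices are unique because the groups are infinite, so they all coincide.

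Now let $\Gamma$ be any reduced graph, and delete the edges with finite groups. By the above, the group of each component is finite, two-ended or one-ended, and we know which. If any edge was deleted, then $G$ has infinitely many ends, unless $\Gamma$ is a loop with indices $(1,1)$ or a segment with indices $(2,2)$, when it has two. By \cite{PapWhy02}, two accessible groups are quasi-isometric if and only if they have the same number of ends and the same set of quasi-isometry types of one-ended factors. It remains to compare the principal components in pairs. A certificate supplies, for each principal component on either side, a partner and a certificate for that pair.
\end{proof}

\subsection{Patterns of Lines}
Let $v$ and $v'$ be flats. A \emph{linear equivalence} is a linear isomorphism $A\colon V_v\to V_{v'}$ that takes the set of lines of $v$ onto the set of lines of $v'$. It induces a bijection $c\mapsto Ac$ between the P--sets containing them.

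Among the lines of $v$ choose a basis for their span. Join every other line to the basis lines that occur in its expansion. The components of this graph are the \emph{blocks} of $v$. We also use the word for the corresponding sets of P--sets. A linear automorphism that fixes every line of $v$ has equal eigenvalues on adjacent lines, so it is a scalar on the span of each block. Conversely, the spans of the blocks are independent, so arbitrary nonzero scalars occur. In particular the blocks do not depend on the basis.

\begin{lemma}\label{L:list}
If $v$ has rank at most $r$ and has $k$ lines, then linear equivalences $V_v\to V_{v'}$ induce at most $k^{2r}$ bijections of lines. Each is induced by a rational matrix of polynomial size. A list containing one such matrix for each bijection can be computed in time $k^{2r}$ times a polynomial.
\end{lemma}
\begin{proof}
At most $r-1$ further lines suffice to connect the basis lines within each block. Prescribe the images of these lines and of the basis lines. The images of the basis lines determine $A$ on their span up to one scalar for each. The image of a further line determines the ratios of the scalars for the basis lines in its expansion. Thus $A$ is determined on the span up to one scalar per block, which does not affect the bijection. Normalize one scalar in each block to be $1$, solve for the others, extend to a rational complement, and test the result.
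\end{proof}

The next lemma is a form of pattern rigidity; compare \cite[Lemma~7.2]{MSW}.

\begin{lemma}\label{L:diff}
Let $v$, $v'$ have equal rank, and let $\sigma$ be a bijection from the lines of $v$ to those of $v'$. Suppose $\Phi\colon V_v\to V_{v'}$ is a bilipschitz embedding with $\Phi(0)=0$ that takes every affine line parallel to a line $\ell$ of $v$ into an affine line parallel to $\sigma(\ell)$. Then some linear equivalence inducing $\sigma$ agrees with $\Phi$ on the span of every block that has more than one line.
\end{lemma}
\begin{proof}
By Rademacher's Theorem, $D\Phi(x)$ exists almost everywhere. Wherever it exists it is a linear equivalence inducing $\sigma$. Fix one such derivative $A=D\Phi(x_0)$. Let $V$ be the span of a block with more than one line. Then $D\Phi(x)|_V=\lambda(x)A|_V$ for a bounded measurable function $\lambda$.

Given $0\neq z\in V$, choose $y\in V$ independent of $z$. Equality of mixed partial derivatives gives
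\[(\partial_y\lambda)\,Az=(\partial_z\lambda)\,Ay\]
as distributions. Hence $\partial_z\lambda=0$ and $\partial_z^2\Phi=0$. Since $\Phi$ is continuous, it is affine on every line parallel to $z$. Since it is Lipschitz, its slope is the same on all these lines, and equals the slope at $x_0$. So $\Phi(z)=Az$.
\end{proof}

\section{Quasi-isometries Between Generalized Tubular Groups}
Throughout this section $\Gamma$ and $\Gamma'$ are principal. Section~\ref{S:triples} states a criterion for quasi-isometry and proves that it is necessary. Section~\ref{S:finding} tests the criterion using games. Section~\ref{S:building} proves that it is sufficient.

\subsection{Consistent Triples}\label{S:triples}
Let $A\colon V_v\to V_{v'}$ be a linear equivalence, let $v\in c$, and let $c'=Ac$. Define the \emph{stretch} and the \emph{error} of $A$ at $c$ by
\[Au_{v,c}=\pm2^{s(A,c)}u_{v',c'},\qquad At_{v,c}=\pm2^{\Err(A,c)}t_{v',c'}.\]
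Thus
\begin{equation}\label{E:err}
\Err(A,c)=s(A,c)+h_{c'}(v')-h_c(v).
\end{equation}
If $c$ and $d$ are in the same block, then $\Err(A,d)-\Err(A,c)$ depends only on the bijection induced by $A$.

A \emph{match} is a pair $([c],[c'])$ of orbits of P--sets of $T$ and $T'$ that are both bounded or both unbounded. Write $m(A,d)=([d],[Ad])$. Let $W$ be a set of matches, and let $L$ and $U$ be real functions on the bounded matches in $W$. Call $A$ \emph{admissible} if $m(A,d)\in W$ for every P--set $d$ containing $v$.

\begin{definition}
Let $A$ be admissible. If $c$ is bounded, $A$ is an \emph{upper response at $c$} if
\[\Err(A,d)-U(m(A,d))\leq \Err(A,c)-U(m(A,c))\]
for every bounded $d$ in the block of $c$. It is a \emph{lower response at $c$} if
\[\Err(A,d)-L(m(A,d))\geq \Err(A,c)-L(m(A,c))\]
for every such $d$. If $c$ is unbounded, $A$ counts as both.

The triple $(W,L,U)$ is \emph{consistent} if $W$ is nonempty and the following holds whenever $([c],[c'])\in W$. Every flat of $c$ is the source, and every flat of $c'$ is the target, of an upper response and of a lower response at $c$, each taking $c$ to $c'$.
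\end{definition}

The group $G\times G'$ acts on linear equivalences. It preserves stretches, and it preserves errors at bounded matches. So consistency need only be checked on finitely many orbit representatives.

\begin{theorem}\label{T:criterion}
The groups $G$ and $G'$ are quasi-isometric if and only if there is a consistent triple.
\end{theorem}

\begin{proof}[Proof of necessity]
Let $f\colon X\to X'$ be a quasi-isometry.

\emph{Step 1: Maps of flats.}
Distinct flats are at infinite Hausdorff distance. Applying Theorem~\ref{T:MSW} to $f$ and to a coarse inverse gives a bijection $\phi$ of flats, and maps $f_v\colon E_v\to E_{\phi v}$ uniformly close to $f$. By uniform properness the $f_v$ are quasi-isometries with uniform constants. Likewise attaching lines go uniformly close to attaching lines. Two attaching lines are at finite Hausdorff distance exactly when their edges are in the same P--set. The attaching lines of $c$ lie in bounded neighborhoods of $E_v$ exactly when $v\in c$. So $f$ also induces a bijection $\phi$ of P--sets, and $v\in c$ if and only if $\phi v\in\phi c$.

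Let $\gamma\subset E_v$ be a line parallel to $\ell_{v,c}$. It is uniformly close to an attaching line, so $f_v(\gamma)$ is uniformly close to an attaching line $\gamma'$ of some edge of $\phi c$. Consider the path in $T'$ that starts at $\phi v$ and ends with this edge. Its first edge lies in $\phi c$. Let $\gamma''\subset E_{\phi v}$ be the attaching line of that first edge. Every path from $E_{\phi v}$ to $\gamma'$ meets $\gamma''$. Hence $f_v(\gamma)$ lies in a uniform neighborhood of $\gamma''$, which is parallel to $\ell_{\phi v,\phi c}$.

\emph{Step 2: Rescaling.}
Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ and put
\[\Phi_v(z)=\lim_\omega\frac{f_v(x+kz)-f_v(x)}{k},\qquad z\in V_v.\]
This does not depend on $x\in E_v$. The maps $\Phi_v$ are uniformly bilipschitz and satisfy the hypotheses of Lemma~\ref{L:diff}. Let $A_v$ be the resulting linear equivalence.

For $v\in c$ write $\Phi_v(t_{v,c})=\pm2^{\varepsilon(c)}t_{\phi v,\phi c}$. The number $\varepsilon(c)$ does not depend on $v$. To see this, take another flat $w\in c$, points $x\in E_v$ and $y\in E_w$, and write
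\begin{align*}
f_v(x+kt_{v,c})&=f_v(x)+a_kt_{\phi v,\phi c}+O(1),\\
f_w(y+kt_{w,c})&=f_w(y)+b_kt_{\phi w,\phi c}+O(1).
\end{align*}
By \eqref{E:flow} in $X$ these two points stay a bounded distance apart. By \eqref{E:flow} in $X'$ and properness, $a_k-b_k$ is bounded.

The lengths of the vectors $u_{v,c}$ take finitely many values, so $\varepsilon(c)+h_c(v)-h_{\phi c}(\phi v)$ is uniformly bounded. It follows that $c$ is bounded if and only if $\phi c$ is, and that $\varepsilon$ is uniformly bounded on bounded P--sets. If the block of $c$ at $v$ has more than one line, then $\Err(A_v,c)=\varepsilon(c)$.

\emph{Step 3: The triple.}
Let $W$ be the set of matches $([c],[\phi c])$. Each $A_v$ is admissible, so translates of these maps give the responses at unbounded matches. For a bounded $m\in W$, let $U(m)$ and $L(m)$ be the supremum and infimum of $\varepsilon(c)$ over all $c$ with $([c],[\phi c])=m$.

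Choose such P--sets $c_k$ with $\varepsilon(c_k)\to U(m)$. Choose flats $v_k\in c_k$ so that the pairs $(v_k,c_k)$, or else the pairs $(\phi v_k,\phi c_k)$, lie in the orbit for which a response is needed. Pass to a subsequence in which, up to $G\times G'$, the pair $(v_k,c_k)$, the flat $\phi v_k$ and the bijection induced by $A_{v_k}$ are constant. Let $d_k\neq c_k$ be corresponding bounded P--sets in the blocks of the $c_k$. The number
\[\Err(A_{v_k},d_k)-\Err(A_{v_k},c_k)=\varepsilon(d_k)-\varepsilon(c_k)\]
does not depend on $k$, and it is at most $U(m(A_{v_k},d_k))-\varepsilon(c_k)$. Letting $k\to\infty$ shows that $A_{v_k}$ is an upper response at $c_k$. Lower responses come from the infimum in the same way.
\end{proof}

\subsection{Finding Consistent Triples}\label{S:finding}
\begin{theorem}\label{T:algorithm}
The existence of a consistent triple can be decided in time $n^{O(r)}$ with an oracle for mean payoff games. With no bound on the rank, the problem is in NP.
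\end{theorem}
\begin{proof}
Use Lemma~\ref{L:list} to list linear equivalences between orbit representatives of flats, one for each bijection of lines. A \emph{challenge} at a match $m=([c],[c'])$ consists of $m$ together with an orbit of pairs $(v,c)$ or $(v',c')$, where $v\in c$ and $v'\in c'$ are flats. Given $W$, an \emph{answer} to the challenge is a pair $(A,d)$ such that $A\colon V_w\to V_{w'}$ is listed and admissible, $m(A,d)=m$, and $(w,d)$ or $(w',Ad)$ is in the given orbit.

The \emph{upper game} on $W$ is played as follows.
\begin{itemize}
\item At a bounded match of $W$, Max chooses a challenge, with weight $0$.
\item At a challenge, Min chooses an answer, with weight $0$. A challenge without answers has a loop of weight $1$.
\item At an answer $(A,c)$, Max chooses a bounded $d$ in the block of $c$, possibly $c$ itself. Play moves to $m(A,d)$, with weight $\Err(A,d)-\Err(A,c)$.
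\end{itemize}
The \emph{lower game} is the same, except that the weights of the third type change sign. By Lemma~\ref{L:round} the oracle solves both games. The inequalities for an upper response are the potential inequalities for $\psi=-U$ in the upper game. Those for a lower response are the potential inequalities for $\psi=L$ in the lower game.

Start with $W$ the set of all matches. Delete every unbounded match that has a challenge without an answer, and every bounded match from which Min loses one of the two games. Repeat until nothing is deleted. There are $O(n^2)$ rounds.

If the final $W$ is nonempty, potentials for the two games extend it to a consistent triple. Conversely, suppose $(W_0,L,U)$ is consistent and $W_0\subset W$ at the start of a round. Its responses are admissible for $W$. Give each bounded match $m\in W_0$, its challenges, and its upper responses the value $-U(m)$. This is a potential in the upper game, and similarly $L$ gives one in the lower game. So no match of $W_0$ is ever deleted.

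For membership in NP, guess $W$ and two answers to each challenge. By Lemma~\ref{L:list} the guess has polynomial size. Check that the matrices are admissible linear equivalences. Then check that the resulting strategies allow no positive cycle, by running the Bellman-Ford algorithm multiplicatively on the rationals $2^{\mathrm{weight}}$.
\end{proof}

\subsection{Building Quasi-isometries}\label{S:building}
We will map flats to flats by affine maps. Such maps do not match up the attaching lines, whose densities may be different. We correct this by detaching flats from further down the tree and reattaching them where they are needed. The same procedure works for bounded and unbounded P--sets in every rank.

\subsubsection{A Tree of Flats}
At each rank one vertex of $T$ choose an edge leading closer to the set of flats. Collapsing the chosen edges gives a tree $S$ whose vertices are the flats. Composing a bounded number of gluing maps identifies each rank one vertex space with a line in a flat. So every edge of $S$ has an attaching line in each of its endpoints, and a gluing map between them. Let $Y$ be the space made from the flats and the rungs of these gluing maps.

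The identifications are uniformly bilipschitz, and the ends of each rung of $Y$ are uniformly close in $X$. Hence the metrics of $X$ and $Y$ are bilipschitz equivalent on the union of the flats, which is coarsely dense in both. Rank one vertices of $T$ have bounded valence, and $T$ has no leaves. So there is a constant $\kappa$ for which the following hold.
\begin{enumerate}
\item[(Y1)] An edge $vw$ of $S$ belongs to a P--set $c$ containing $v$ and $w$, and its gluing map takes $t_{v,c}$ to $t_{w,c}$. All edges on the geodesic of $S$ between two flats of $c$ belong to $c$.
\item[(Y2)] The pairs of adjacent flats lie in finitely many $G$-orbits, and their heights differ by at most $\kappa$.
\item[(Y3)] For $v\in c$, the attaching lines of the edges of $c$ are $\kappa$-dense in $E_v$. At most $\kappa$ edges have attaching lines meeting a given unit ball of $E_v$.
\end{enumerate}
Construct $S'$ and $Y'$ in the same way, and take all constants large enough for both groups.

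Choose $H$ so that heights vary by at most $H$ in every bounded P--set, and so that $\delta(\Stab(c))$ is $H$-dense in $\R$ for every unbounded $c$. Let $R$ be a further constant, to be fixed in Lemma~\ref{L:pieces}. A \emph{kind} in $c$ is a pair $(\tau,j)$, where $\tau$ is a $\Stab(c)$-orbit of flats of $c$ and $j$ is an integer with $|j|\leq R$. We require $j=0$ if $c$ is bounded. A flat $u$ \emph{has this kind relative to $v\in c$} if
\[u\in\tau\quad\text{and}\quad |h_c(u)-h_c(v)-j|\leq H.\]
By the choice of $H$ some flat $u$ has this kind. In fact infinitely many do, since the lattice of another flat of $c$ preserves kinds and moves $u$ through an infinite orbit.

\begin{lemma}\label{L:supply}
Root $S$ at any flat, with the root at the top. For all $R$ and $N$ there are a constant $D$ and a partition of the edges of $S$ into finite subtrees, called \emph{supplies}, with the following properties.
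\begin{enumerate}
\item The edges of a supply belong to one P--set $c$. Its top vertex $v$ meets only one of its edges, the \emph{top edge}.
\item Its leaves other than $v$, called \emph{spares}, are not adjacent to $v$. They include $N$ flats for each kind in $c$ relative to $v$, with different flats for different kinds.
\item It has at most $D$ edges. If two of them meet at $w$, their attaching lines are at distance at most $D$ in $E_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be an edge of $c$ from $v$ down to $w$. For every $y\in E_w$ and every kind, some flat $u\neq w$ of that kind relative to $v$ lies within distance $D_1$ of $y$. The constant $D_1$ is uniform, by (Y2) and because $\Lambda_w$ preserves kinds and is cocompact on $E_w$.

A path in $Y$ from $y$ to $E_u$ crosses a rung of every edge of $[w,u]$. So $[w,u]$ has at most $D_1$ edges. By uniform properness there is a uniform $D_2>0$ such that its first attaching line is within $D_2$ of $y$ in $E_w$, and consecutive attaching lines are within $D_2$ of each other in their common flat.

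Since $w$ has rank at least two, there is a ray in $E_w$ leaving the attaching line of $e$ perpendicularly. Let $y_i$ be the point at distance $3iD_2$ along it, for $i=1,2,\dots$. Choose a flat $u_i$ for $y_i$ as above, continuing until each kind has been used $N$ times. The geodesics $[w,u_i]$ begin with edges that are distinct from each other and from $e$. So
\[Z_e=e\cup\bigcup_i\,[w,u_i]\]
satisfies (1)--(3) with a uniform $D$.

Go through the edges in order of depth, and select $Z_e$ whenever $e$ is not in a subtree already selected. If $Z_e$ shared an edge with an earlier $Z_{e'}$, then $e$ would lie between $e'$ and that edge, and hence in $Z_{e'}$. So the selected subtrees partition the edges.
\end{proof}

\subsubsection{The Linear Pieces}
\begin{lemma}\label{L:pieces}
Suppose there is a consistent triple. Then there are constants $K$ and $R$ and a nonempty family $\mathcal A$ of $K$-bilipschitz linear equivalences with the following property. Let $A\colon V_v\to V_{v'}$ be in $\mathcal A$, with $At_{v,c}=\lambda t_{v',c'}$.
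\begin{enumerate}
\item For each neighbor $w\in c$ of $v$ in $S$ there is a kind in $c'$ such that, for every $w'$ of that kind relative to $v'$, some map $V_w\to V_{w'}$ in $\mathcal A$ takes $t_{w,c}$ to $\lambda t_{w',c'}$.
\item For each neighbor $w'\in c'$ of $v'$ in $S'$ there is a kind in $c$ such that the same conclusion holds for every $w$ of that kind relative to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A_0$ consist of finitely many $G\times G'$-orbits of admissible maps, containing all the responses that consistency requires. Let $B$ bound the absolute values of their stretches, and of their errors at bounded P--sets. Adding a constant to $U$, or to $L$, does not affect consistency. So we may assume, for some $C\geq 3B+H+1$, that all values of $U$ and $-L$ lie in $[2B+H+1,\;C-B]$.

To \emph{rescale} a map by $\mu$ on a block, multiply it by $\mu$ on the span of that block. Leave it unchanged on the spans of the other blocks and on the orthogonal complement of all the lines. Let $\mathcal A$ consist of the maps $A$ that are obtained by rescaling a member of $\mathcal A_0$ on one block, with $2^{-C}\leq|\mu|\leq2^C$, and that satisfy
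\begin{equation}\label{E:window}
L(m(A,d))\leq\Err(A,d)\leq U(m(A,d))\quad\text{for all bounded }d.
\end{equation}
These maps are admissible and uniformly bilipschitz, their stretches are at most $B+C$ in absolute value, and $\mathcal A_0\subset\mathcal A$.

Put $\varepsilon=\log|\lambda|=\Err(A,c)$. In each case below we take a response $A_0\colon V_w\to V_{w'}$ from $\mathcal A_0$ with $A_0c=c'$. One of $w$, $w'$ is given, and the other may be any flat in a certain orbit $\tau$ under the stabilizer of its P--set. We rescale $A_0$ on the block of $c$ by $\mu=\pm2^{\varepsilon-\Err(A_0,c)}$, choosing the sign so that the resulting map $A_1$ takes $t_{w,c}$ to $\lambda t_{w',c'}$. We must check that $A_1\in\mathcal A$. Outside the block of $c$, condition \eqref{E:window} is inherited from $A_0$.

\emph{The case of bounded $c$.}
Use the kind $(\tau,0)$. Take an upper response if $\varepsilon\geq0$, and a lower response otherwise. By \eqref{E:window} for $A$, we have $|\log|\mu||\leq C$. For bounded $d$ in the block of $c$,
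\[\Err(A_1,d)=\varepsilon+\Err(A_0,d)-\Err(A_0,c).\]
Suppose $\varepsilon\geq0$. This number is at most $U(m(A_0,d))$, because $\varepsilon\leq U(m(A,c))$ and $A_0$ is an upper response. It is at least $-2B$, hence at least $L(m(A_0,d))$. The case $\varepsilon<0$ is symmetric.

\emph{The case of unbounded $c$.}
By \eqref{E:err},
\[\log|\mu|=\bigl(s(A,c)-s(A_0,c)\bigr)+\bigl(h_c(w)-h_c(v)\bigr)-\bigl(h_{c'}(w')-h_{c'}(v')\bigr).\]
The first term does not depend on the choice of flat in $\tau$, and has absolute value at most $2B+C$. Of the other two terms, the one involving the given neighbor has absolute value at most $\kappa$. Put $R=2B+C+\kappa+1$. There is then an integer $j$ with $|j|\leq R$ such that $|\log|\mu||\leq H+1$ for every flat of kind $(\tau,j)$. The errors of $A_1$ at bounded P--sets are at most $B+H+1$ in absolute value, so \eqref{E:window} holds.
\end{proof}

\subsubsection{Assembling the Map}
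\begin{proof}[Proof of sufficiency in Theorem~\ref{T:criterion}]
Take $\mathcal A$, $K$ and $R$ from Lemma~\ref{L:pieces}. Root $S$ and $S'$ at the source and target of some member of $\mathcal A$. By (Y3) there is an $N_0$ such that at most $N_0$ edges have attaching lines meeting any ball of radius $K\kappa$ in a flat. Apply Lemma~\ref{L:supply} to both trees with $N=2N_0$. If $w$ has parent $v$, write $\beta_w\subset E_w$ and $\gamma_w\subset E_v$ for the attaching lines of the edge $vw$.

We pair flats $v$ of $S$ with flats $v'$ of $S'$, and give each pair an affine map $f_v\colon E_v\to E_{v'}$ whose linear part is in $\mathcal A$. Start by pairing the roots. Then \emph{process} the pairs, generation by generation, as in Steps 1 and 2.

\emph{Step 1: Choosing partners.}
Let $(v,v')$ be a pair, and suppose $f_v$ takes the direction of $c$ to that of $c'$. Consider the children $w\in c$ of $v$ that are still unpaired. Lemma~\ref{L:pieces}(1) assigns a kind to each. We give $w$ a spare of that kind, from a supply with top vertex $v'$ whose top edge is attached near $f_v(\gamma_w)$.

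If the edge from $v'$ to its parent belongs to $c'$, then every edge of $c'$ attached at distance more than $D$ from $\beta_{v'}$ is the top edge of a supply with top vertex $v'$. If not, or if $v'$ is the root, this holds for every edge of $c'$ at $v'$. Start with the line $f_v(\gamma_w)$. In the first case, if it is within $D+\kappa$ of $\beta_{v'}$, translate it by a fixed perpendicular vector of length $3(D+\kappa)$. Now choose an edge of $c'$ attached within $\kappa$ of the line. It is a top edge, and its attaching line is within $3D+4\kappa$ of $f_v(\gamma_w)$.

Since $f_v$ is $K$-bilipschitz, a given edge is chosen for at most $N_0$ untranslated lines and at most $N_0$ translated ones. So the children $w$ can be paired with distinct spares $w'$ of the required kinds.

In the same way, using $f_v^{-1}$ and Lemma~\ref{L:pieces}(2), pair the unpaired children of $v'$ with spares from supplies with top vertex $v$. The two assignments do not interfere, because these spares are not children of $v$ or $v'$. Do this for every P--set containing $v$.

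\emph{Step 2: Moving the spares.}
Suppose the child $w$ has been paired with the spare $w'$. Follow the path in the supply from $w'$ up to $v'$. Compose the gluing maps along it with the orthogonal projections between consecutive parallel attaching lines, and finally project to $f_v(\gamma_w)$. This gives an affine bijection
\[\beta_{w'}\to f_v(\gamma_w)\]
that takes $t_{w',c'}$ to $t_{v',c'}$. Delete the rungs from $w'$ to its parent, and insert rungs along this bijection.

Gluing $\beta_w$ to $\gamma_w$, applying $f_v$, and crossing the new rungs gives an affine map $\beta_w\to\beta_{w'}$. It takes $t_{w,c}$ to $\lambda t_{w',c'}$, where $\lambda$ is as in Lemma~\ref{L:pieces} for the linear part of $f_v$. By that lemma it extends to an affine map $f_w\colon E_w\to E_{w'}$ with linear part in $\mathcal A$. Treat the spares of $S$ symmetrically.

\emph{Step 3: Every flat is paired exactly once.}
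Induct on depth. Let $u$ have parent $p$, and let $v$ be the top vertex of the supply containing the edge $pu$. The flat $u$ can be paired only as a spare when $v$ is processed, or as a child when $p$ is processed. Suppose $u$ is a spare. The flats strictly between $v$ and $u$ are not spares, so each is paired when its parent is processed. Thus $v$ is processed before $p$, and $u$ is still available at that time. In every case $u$ is paired when $p$ is processed, unless it has been paired already.

\emph{Step 4: The map is a quasi-isometry.}
Let $\hat Y$ and $\hat Y'$ be the spaces obtained after all the moves. The maps $f_v$ are $K$-bilipschitz and match the rungs of $\hat Y$ bijectively with those of $\hat Y'$. So $\hat Y$ and $\hat Y'$ are bilipschitz equivalent.

By Step 2 and Lemma~\ref{L:supply}(3), each deleted rung and the rung that replaces it lie on a loop of uniformly bounded length. The rest of this loop consists of segments in flats and of rungs over edges of the supply that do not end in one of its spares. These rungs are never deleted. So the metrics of $Y$ and $\hat Y$ are bilipschitz equivalent on the union of the flats, and likewise for $Y'$ and $\hat Y'$. Hence $G$ and $G'$ are quasi-isometric.
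\end{proof}

Proposition~\ref{P:reduction} and Theorems~\ref{T:criterion} and~\ref{T:algorithm} prove the upper bounds in parts (1) and (2) of the Main Theorem.

\section{Consequences and Examples}
If the lines of every flat are linearly independent, all blocks are single lines and every admissible map is a response. The criterion is then purely combinatorial, as in \cite{BehNeu08,Mar}. The examples below lie at the other extreme, and they prove the remaining parts of the Main Theorem.

\subsection{Groups with Prescribed Heights}
Fix primitive vectors $u_0,\dots,u_k$ that span $\R^r$, $r\geq2$, and lie on distinct lines forming a single block. Assume that every linear self-equivalence of this pattern is a scalar multiple of a map permuting the vectors $\pm u_q$. Let $\Sigma$ be the resulting group of permutations of the \emph{positions} $0,\dots,k$. Write $\one_p$ for the indicator vector of position $p$.

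Take a finite set of \emph{states} and a finite set of \emph{moves}. A move $(x,a)$ assigns to each position $q$ a state $x_q$ and a number $a_q=\log(i_q/j_q)$, with $i_q$, $j_q$ positive integers. Form a graph of groups with a vertex group $\langle z_s\rangle\cong\Z$ for each state $s$ and a vertex group $\Z^r$ for each move. For each position of each move add an edge identifying $u_q^{\,j_q}$ with $z_{x_q}^{\,i_q}$.

In our examples this graph is connected and has no vertex of valence one, so Lemma~\ref{L:thin} applies. The orbits of P--sets are the states. They are bounded, and the height of a move at position $q$ is $a_q$.

Consider a move $(x,a)$ of $G$, a move $(y,b)$ of $G'$ and $\sigma\in\Sigma$. They give an admissible map if $(x_q,y_{\sigma q})\in W$ for all $q$. By \eqref{E:err}, this map is an upper response at position $p$ exactly when
\begin{equation}\label{E:test}
q\mapsto b_{\sigma q}-a_q-U(x_q,y_{\sigma q})
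\end{equation}
is maximal at $p$. It is a lower response exactly when the same function with $L$ in place of $U$ is minimal at $p$.

\subsection{Unbounded Rank}
\begin{proposition}
Quasi-isometry is NP-hard for graphs of free abelian groups with infinite cyclic edge groups.
\end{proposition}
\begin{proof}
Let $r\geq5$, let $e_1,\dots,e_r$ be the standard basis, and put $e_0=0$. Use the vector $u_0=e_1+\dots+e_r$ and the vectors $e_i-e_j$ for $0\leq j<i\leq r$. The latter are indexed by the edges of the complete graph on $\{0,\dots,r\}$, and they already form a single block.

Three of the lines are coplanar exactly when they come from a triangle. So a self-equivalence fixes the line of $u_0$ and preserves adjacency of edges. The only families of $r$ pairwise adjacent edges are the stars, so the permutation of edges comes from a permutation $\pi$ of the vertices. The equivalence is therefore a multiple of the map $e_i-e_j\mapsto e_{\pi i}-e_{\pi j}$. This map takes $u_0$ to $u_0-(r+1)e_{\pi 0}$, so $\pi0=0$. Thus our assumption holds, and $\Sigma$ is the symmetric group on $\{1,\dots,r\}$.

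For a graph $J$ on $\{1,\dots,r\}$, let $a^J$ be $1$ at position $0$ and at the edges of $J$, and $0$ elsewhere. Given two graphs $J$ and $J'$, use a single state. Let $G'$ have the moves
\[a^{J'},\qquad 2\cdot\one_p\ \ (p\neq0),\qquad -2\cdot\one_p\ \ (\text{all }p).\]
Let $G$ have these moves and also $a^J$. There is only one match, so $L$ and $U$ play no role.

A move common to both groups is a response to itself. For $a^J$, the move $-2\cdot\one_p$ is a lower response at $p$, and $2\cdot\one_p$ is an upper response at $p\neq0$. What remains is an upper response to $a^J$ at position $0$.

No move $b=\pm2\cdot\one_p$ provides one, because $b_{\sigma q}-a^J_q$ is negative at $q=0$ and vanishes at the position of $e_1$ or of $e_2$. The move $a^{J'}$ provides one exactly when $a^{J'}\circ\sigma\leq a^J$ for some $\sigma$. So $G$ and $G'$ are quasi-isometric if and only if $J'$ is isomorphic to a subgraph of $J$. This includes the clique problem, which is NP-hard \cite{Kar72}.
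\end{proof}

\subsection{Rank Two}
\begin{proposition}
From a mean payoff game with integer weights and a vertex $o$, one can construct in polynomial time two graphs of $\Z^2$'s with edge groups $\Z$ whose fundamental groups are quasi-isometric if and only if Min wins from $o$.
\end{proposition}
\begin{proof}
Use primitive vectors $u_0,\dots,u_4\in\Z^2$ of slopes $\infty,0,1,2,5$. The five subsets of four slopes have cross ratios $\frac38,\frac14,\frac25,\frac15,\frac12$, when normalized to lie in $(0,\frac12]$. These are distinct, so every self-equivalence is a scalar.

By adding vertices and edges of weight zero, and doubling edges, assume that every vertex of the game has two outgoing edges. Let $I$ be the vertex set and $k=|I|$. Replace each weight $w$ by $(k+1)w-1$. The same simple cycles are positive, and none has weight zero. Let $M$ be the largest absolute value of a new weight, put $Q=4kM^2$, and replace each new weight $w$ by $\theta=\log(1+w/Q)$. Then $|\theta|\leq1/k$. The signs of simple cycles are unchanged, because $|\ln(1+w/Q)-w/Q|\leq M^2/Q^2<1/(kQ)$.

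The states of $G'$ are the elements of $I$. The group $G$ has one more state, $*$. Both groups have the following moves.
\begin{itemize}
\item \emph{Ordinary moves.} Suppose $x\in I$ belongs to Max and has edges to $y_1,y_2$ of weights $\theta_1,\theta_2$. Include the move with states $(x,y_1,y_2,o,o)$ and heights $(0,\theta_1,\theta_2,-1,-1)$. If $x$ belongs to Min, include one such move for each outgoing edge, using that edge in both positions $1$ and $2$.
\item \emph{Jumps.} For each state $s$ and each ordinary move, include the move obtained by putting $s$ in position $0$ and adding $3$ to the other four heights.
\item \emph{Escapes.} For each state $s$, include moves with $s$ in every position and with heights $-10\cdot\one_0$, or $\pm10\cdot\one_p-\one_0$ for $p\neq0$.
\end{itemize}
In addition $G$ has the \emph{test move}, with $*$ in every position and all heights $0$. Collapsing one edge of height $0$ at each state makes all vertex groups $\Z^2$.

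\emph{Suppose there is a consistent triple.}
Responses are admissible and the graph of $G$ is connected, so every state of $G$ occurs in $W$. Thus $\Omega=\{x\mid(*,x)\in W\}$ is nonempty. Put $\psi(x)=-U(*,x)$. For each $x\in\Omega$ choose an upper response $(y,b)$ to the test move at position $0$, with $y_0=x$. It satisfies
\begin{equation}\label{E:pot}
y_q\in\Omega\quad\text{and}\quad b_q+\psi(y_q)\leq b_0+\psi(x)\quad\text{for all }q.
\end{equation}
It is not an escape, since $b_0$ is not maximal in an escape. Hence $o\in\Omega$. If it is a jump, then position $3$ gives $\psi(x)\geq\psi(o)+2$.

Start at $o$ and follow positions $1$ and $2$ of the chosen responses for as long as they are ordinary. Each step increases $\psi$ by at most $1/k$, and a state that can be reached is reached in fewer than $k$ steps. So every state reached has $\psi\leq\psi(o)+1$, and its response is again ordinary. By \eqref{E:pot}, $\psi$ is a potential on the states reached. Hence Min wins from $o$.

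\emph{Suppose Min wins from $o$.}
On his winning set, let $\psi$ be the potential given by maximal path weights in Section~\ref{S:games}. It takes values in $[0,1]$. Set $\psi=4$ on the rest of $I$. Let $W$ consist of all pairs of states, and define
\begin{gather*}
U(y,y)=L(y,y)=0,\qquad L(s,y)=3\quad(s\neq y),\\
U(x,y)=-3\quad(x\in I,\ x\neq y),\qquad U(*,y)=-\psi(y).
\end{gather*}
We find the responses at a match $(s,y)$.

An escape is answered by the escape with the same heights at the other state, which makes \eqref{E:test} constant. Any other move has heights in $[-1,4]$, so its contribution to \eqref{E:test} together with that of $U$ or $L$ varies by at most $9$. An escape has an extreme value at its distinguished position, by a margin of at least $9$. So escapes provide all remaining responses, with two exceptions: upper responses at position $0$ to moves of $G$, and lower responses at position $0$ to moves of $G'$.

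If $s=y$, answer such a move by itself. If $s\neq y$, answer an ordinary move or a jump by the jump from the other state that comes from the same ordinary move. Positions $q\geq1$ then give diagonal matches. For an upper response, $b_q-a_q$ is $0$ when a jump is answered, and is $3$ when an ordinary move is answered, in which case $s\in I$. Either way it is at most $-U(s,y)$. For a lower response, $b_q-a_q\geq-3=-L(s,y)$.

It remains to answer the test move at $(*,y)$, which requires the inequalities in \eqref{E:pot}. If Min wins from $y$, use the ordinary move at $y$ permitted by his strategy. If not, use the jump from $y$ that comes from the permitted move at $o$. The triple is consistent.
\end{proof}

\subsection{Edge Groups of Rank Four}
\begin{proposition}
No algorithm decides quasi-isometry among groups $\Z^4\rtimes F_k$. These are fundamental groups of graphs of $\Z^4$'s with one vertex.
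\end{proposition}
\begin{proof}
By the construction of Adian and Rabin \cite{Rab58}, no algorithm decides triviality of a finitely presented group $Q=F/\langle\!\langle r_1,\dots,r_l\rangle\!\rangle$ that is promised to be trivial or infinite. We may take $F$ nonabelian. Embed $F$ in $\SL_2\Z$, and embed $\Pi=F\times F$ in $\SL_4\Z$ as block diagonal matrices. Let $M\leq\Pi$ be Mihailova's subgroup, generated by the elements $(r_i,1)$ and the elements $(a,a)$ for $a$ in a basis of $F$. It has index $|Q|$ and projects onto both factors.

Define $\rho,\rho'\colon F_k\to\Pi$ as follows. Both take the first basis elements to the generators of $M$. The remaining basis elements go to $1$ under $\rho$, and to generators of $\Pi$ under $\rho'$. Let $G$ and $G'$ be the corresponding semidirect products. If $Q$ is trivial then $M=\Pi$, so $\rho$ and $\rho'$ differ by Nielsen moves and $G\cong G'$.

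Conversely, let $f\colon G\to G'$ be a quasi-isometry. We first recall why the holonomy is an invariant, following \cite{Why10}. For $g\in F_k$, the coset $\Z^4g$ carries the norm $|\rho(g)^{-1}z|$. By Theorem~\ref{T:MSW}, $f(zg)$ is uniformly close to $f_g(z)\phi(g)$, where $\phi\colon F_k\to F_k$ is coarsely onto and the $f_g$ are uniform quasi-isometries for these norms. Each $f_g$ is at finite distance from $f_1$, so they all have the same rescaled limit. Let $A$ be a derivative of this limit. The matrices $\rho'(\phi g)^{-1}A\rho(g)$ are uniformly bilipschitz. So for some compact $\mathcal K\subset\GL_4\R$,
\[AM\subset\Pi\mathcal K\quad\text{and}\quad\Pi\subset AM\mathcal K.\]

Let $\xi_1,\xi_2\in\bigwedge^2\R^4$ be the unit bivectors of the two invariant planes. They are fixed by $M$, so by the second inclusion each $A\xi_i$ has a bounded $\Pi$-orbit. We have $\bigwedge^2\R^4=\R\xi_1\oplus\R\xi_2\oplus(\R^2\otimes\R^2)$. Nonzero vectors in the last summand have unbounded orbits, because $F$ contains a hyperbolic matrix. Since $A\xi_i$ is decomposable, it is a multiple of $\xi_1$ or of $\xi_2$. So $A$ permutes the two planes. Exchanging the planes normalizes $\Pi$, so after enlarging $\mathcal K$ we may assume that $A=(A_1,A_2)$ is block diagonal.

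Projecting the first inclusion to the factors gives $A_iF\subset F\mathcal K_i$ with $\mathcal K_i\subset\GL_2\R$ compact. Hence
\[A\Pi\subset\Pi(\mathcal K_1\times\mathcal K_2)\subset AM\mathcal K(\mathcal K_1\times\mathcal K_2).\]
As $\Pi$ is discrete, $M$ has finite index in $\Pi$. So $Q$ is finite, and therefore trivial.
\end{proof}

\end{document}
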